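\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\triv}{{\mathbf{1}}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\p{\mathfrak p}
\def\wt{\widetilde}
\def\Speh{\mathrm{Speh}}
\def\St{\mathrm{St}}
\def\tr{\operatorname{tr}}

\title[Cuspidal cohomology of groups of type $A$]%
{Cuspidal Cohomology and CAP Representations. Groups of type $A$ over an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simply connected simple group of type $A$ over an arbitrary number field $F$ has non-zero cuspidal cohomology, except possibly if it is $SL_m(D)$ with $m\geq 3$ odd and $F$ has no CM subfield. In particular the non-vanishing problem is settled for all special unitary groups, including those over division algebras. For the isotropic groups covered, the dimension grows at least like the fourth root of the index in suitable congruence towers. No condition is imposed at the ramified places. This is made possible by the use of non-tempered cusp forms, which are obtained from Speh representations by Jacquet--Langlands transfer and by descent.
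\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a simply connected, absolutely almost simple group over a number field $F$. A basic expectation in the cohomology of arithmetic groups is that some congruence subgroup of $G$ has non-zero cuspidal cohomology with trivial coefficients. A.~Borel, J.-P.~Labesse and J.~Schwermer \cite{BLS} proved this for groups which admit a rational automorphism of Cartan type. Their method rests on Lefschetz numbers and is tied to fields which are close to being totally real. Over a general number field one has to construct cusp forms by functoriality, as in \cite{LS}. In this way L.~Clozel \cite{Clo1} treated the split group $SL_{2m}$ over every $F$, by inducing Hecke characters which come from a CM field.

For groups which are not quasi-split this construction meets a local obstruction, already visible in Clozel's work on quaternion algebras. A generic cusp form transfers to an inner form only if it is sufficiently close to the discrete series at each ramified place $v$. But the auxiliary CM field has to come from $\Q$ in general, and if $F_v$ is a large extension of $\Q_p$, then $v$ splits in the compositum whatever choice is made. The induced representation is then a principal series at $v$ and does not transfer.

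Our starting point is a construction of H.~Grobner \cite{Gro}, see also \cite{GR}. For a definite quaternion algebra $D/\Q$ he took a modular form which does \emph{not} transfer to $D^\times$ and observed that its Speh representation on $GL_4$ transfers to a cohomological CAP representation of $GL_2(D)$. It is the failure of the first transfer which makes the second one cuspidal. We use this principle to remove the local obstruction for all inner and outer forms of $SL_n$. The outcome, Theorem \ref{thm:main} and Corollary \ref{cor:main}, is the following.

\medskip
\noindent\emph{Let $G$ be of type $A$ over any number field $F$. Exclude the groups $SL_m(D)$ with $m\geq3$ odd over fields without a CM subfield. Then the cuspidal cohomology of $G$ with trivial coefficients is non-zero. If $G$ is isotropic, there are congruence towers along which its dimension is at least a constant times the fourth root of the index.}
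\medskip

The lower bound also holds for most anisotropic special unitary groups, where it produces cohomology of compact quotients that does not come from invariant forms. We have not been able to treat the excluded family, and Remark \ref{rem:open} explains where the method stops. Groups of other Cartan types are not considered.

The case of inner forms, Theorem \ref{thm:inner}, is a short combination of the ideas of Clozel and Grobner with the Jacquet--Langlands correspondence of Badulescu and Renard \cite{BR}. Most of the paper concerns outer forms, that is, unitary groups of algebras with involution relative to an arbitrary quadratic extension $E/F$. Two problems have to be solved there.

The first is existence. The parameters we need are non-generic and the groups are in general not pure inner forms, so the results of \cite{Mok} and \cite{KMSW} do not apply (see \cite{AKMS} for recent progress towards a general classification). We use instead a comparison of simple trace formulas, in the manner of Clozel \cite{Clo3} and Labesse \cite{Lab2,Lab3}. Since $F$ may have no real place, the stabilization is carried out at an auxiliary finite place. The result is Proposition \ref{prop:descent}.

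The second is cuspidality. A non-tempered discrete representation may well be residual, and we do not assume any base change for the cuspidal data from which it might be induced. We exclude this possibility by a rigidity property of Hecke characters, Proposition \ref{prop:rigid}, together with the local obstructions at the ramified places. This is done in Theorem \ref{thm:outer}.

\section{Basic group data}

\subsection{The groups}
Let $F$ be a number field with ring of adeles $\A$. A simply connected, absolutely almost simple $F$-group $G$ of type $A_{n-1}$ is the derived group of one of the following reductive groups $H$, cf.\ \cite[2.3]{PR}.
\begin{itemize}
\item \emph{Inner case.} $H=GL_1(B)$ for a central simple $F$-algebra $B$ of degree $n$. We put $E=F$ and call every place of $F$ split.
\item \emph{Outer case.} $H$ is the unitary group of a central simple algebra $B$ of degree $n\geq 3$ over a quadratic extension $E/F$, with an involution of the second kind. A place of $F$ is called split if it splits in $E$.
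\end{itemize}
For a split place $v$ we fix a place $w$ of $E$ above it, so that $H(F_v)=B_w^\times$. At a non-split place, $H(F_v)$ is the unitary group of an $n$-dimensional hermitian space over $E_v$. If $v$ is finite, this group is quasi-split unless $n$ is even and the Witt index is $n/2-1$. Let $T$ be the finite set of finite non-split places at which $H$ is not quasi-split.

\subsection{Numerical invariants}\label{sec:inv}
Write $B=M_m(D)$ with $D$ a division algebra of degree $d$, and let $d_w$ be the index of $B$ at the place $w$ of $E$. We set
$$e=\mathrm{lcm}\{d_w : w \textrm{ finite}\},\qquad r=n/e .$$
As $d$ is the least common multiple of all the $d_w$, we have $r=m$ or $r=2m$. In the outer case we also set
$$n_0=\left\{\begin{array}{ll}
e & \textrm{if $r$ is odd,}\\
0 & \textrm{if $r$ is even and $T=\emptyset$,}\\
2e & \textrm{if $r$ is even and $T\neq\emptyset$,}
\end{array}\right.
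\qquad\quad t=\frac{n-n_0}{2e}\in\Z_{\geq0}.$$
Note that $n_0\equiv n \pmod 2$. If $T\neq\emptyset$, then $n_0$ is even and at least $2$.

Our constructions apply under the following condition.
\begin{itemize}
\item[$(*)$] In the inner case: $r$ is even, or $r\geq 2$ and $F$ contains a CM field. In the outer case: $t\geq 1$, that is, $r\geq3$, or $r=2$ and $T=\emptyset$.
\end{itemize}

\begin{lem}\label{lem:isotropic}
An isotropic group $G$ satisfies $(*)$, unless $G=SL_m(D)$ with $m\geq 3$ odd and $F$ has no CM subfield.
\end{lem}
\begin{proof}
Isotropy gives $m\geq 2$, which settles the inner case and the outer case with $r\geq 3$. In the outer case with $r=2$ we have $m=2$, and $H$ is the unitary group of a hyperbolic plane over $D$. It is then quasi-split at all non-split places, so $T=\emptyset$.
\end{proof}

\subsection{Speh representations}\label{sec:speh}
We write $\times$ for normalized parabolic induction on general linear groups and $\chi[k]$ for the character $\chi\circ\det$ of $GL_k$. A product of irreducible unitary representations is irreducible.

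For a unitary cuspidal representation $\varrho$ of $GL_a(\A_E)$, let $\Speh(\varrho,k)$ be the irreducible quotient of
$\varrho|\cdot|^{(k-1)/2}\times\dots\times\varrho|\cdot|^{(1-k)/2}$.
These representations make up the discrete spectrum of the general linear groups \cite{MW}. If $\varrho_w=\chi_1\times\dots\times\chi_a$ with unitary characters $\chi_i$, then
$$\Speh(\varrho,k)_w=\chi_1[k]\times\dots\times\chi_a[k].$$
We also recall from \cite{JS2} that the cuspidal support of an automorphic representation of $GL_n(\A_E)$ is determined by almost all of its Satake parameters.

An irreducible unitary representation of $GL_n(E_w)$ is called \emph{compatible} if its character is not identically zero on the regular classes which come from $B_w^\times$. We use the global Jacquet--Langlands correspondence in the following form, which holds for every $m$.

\begin{thm}[\cite{BR}, Thm.\ 18.1]\label{thm:JL}
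There is a bijection $JL$ from the discrete spectrum of $GL_m(D\otimes_E\A_E)$ onto the set of those discrete representations of $GL_{md}(\A_E)$ which are compatible at every place. At each place the characters of $\pi_w$ and $JL(\pi)_w$ agree up to sign on corresponding regular classes. In particular $JL(\pi)_w=\pi_w$ if $d_w=1$.
\end{thm}

\begin{lem}\label{lem:compat}
\begin{enumerate}
\item For unitary characters $\chi_i$, the representation $\chi_1[k_1]\times\dots\times\chi_a[k_a]$ is compatible if and only if $d_w$ divides every $k_i$.
\item Let $w$ be real. A product of Speh representations attached to discrete series of $GL_2(\R)$ and of unitary characters $\chi[k]$ with $k$ even is compatible.
\end{enumerate}
\end{lem}
\begin{proof}
The character of the product in (1) is supported on the classes which meet $\prod GL_{k_i}(E_w)$. For a regular element of $B_w^\times$, each irreducible factor of the reduced characteristic polynomial has degree divisible by $d_w$. Hence the condition is necessary. Conversely, $\chi[k]$ corresponds to $\chi\circ\mathrm{Nrd}$ if $d_w\mid k$, and the Speh representations in (2) are compatible by \cite[Thm.\ 13.8]{BR}. The remaining assertions follow because the transfer of characters commutes with parabolic induction.
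\end{proof}

\section{Generalities on cuspidal cohomology}

\subsection{Definition}
The Lie group $G(F\otimes_\Q\R)$ is connected and semisimple. Let $\g$ be its Lie algebra and $K_\infty$ a maximal compact subgroup. The cuspidal cohomology of $G$ is the $G(\A_f)$-module
$$H^*_{cusp}(G,\C)=\bigoplus_{\pi'} m(\pi')\,H^*(\g,K_\infty,\pi'_\infty)\otimes\pi'_f,$$
where $\pi'$ runs through the cuspidal representations of $G(\A)$ and $m(\pi')$ is the multiplicity.

We say that a representation \emph{has infinitesimal character $\rho$} if its infinitesimal character is that of the trivial representation. For $H$ and for $GL_n$ this means that it is $\{\frac{n-1}{2},\frac{n-3}{2},\dots,\frac{1-n}{2}\}$ at every complex embedding of the ground field. By \cite{SR}, an irreducible unitary $(\g,K_\infty)$-module with infinitesimal character $\rho$ is one of the modules $A_{\mathfrak q}$. It therefore has non-zero cohomology \cite{VZ}.

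\subsection{Passage to the derived group}
Let $v$ be a finite place with $H(F_v)=GL_n(F_v)$. Denote by $q_v$ the order of its residue field and by $K_v(k)\subset SL_n(\mathcal O_v)$ the principal congruence subgroup of depth $k$.

\begin{prop}\label{prop:restrict}
Let $\pi$ be a cuspidal representation of $H(\A)$ with infinitesimal character $\rho$. Suppose that $\pi_v$ is induced from an unramified character of a parabolic subgroup $P$, and put $N=\dim P\backslash GL_n$. Then there are a compact open subgroup $K^v\subset G(\A_f^v)$ and a constant $C>0$ such that
$$\dim H^*_{cusp}(G,\C)^{K^vK_v(k)}\geq C q_v^{kN}\quad\textrm{for all large }k.$$
\end{prop}
\begin{proof}
Choose a factorizable automorphic form $\varphi\in\pi$ with $\varphi(1)\neq0$. The restriction of a cusp form from $H(\A)$ to $G(\A)$ is a cusp form, since the unipotent radicals are the same. So $\varphi|_{G(\A)}$ has a non-zero projection to some cuspidal representation $\pi'$ of $G(\A)$ with infinitesimal character $\rho$, and $\pi'_\infty$ has non-zero cohomology.

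The component $\p'_v$ is a constituent of the restriction of $\pi_v$ to $SL_n(F_v)$. This restriction is a direct sum of finitely many, say $b$, conjugates of $\pi'_v$ under $GL_n(F_v)$. Hence there is $k_0$ such that for all $k\geq1$
$$b\cdot\dim (\pi'_v)^{K_v(k+k_0)}\geq \dim\pi_v^{K_v(k)}\geq q_v^{kN}.$$
The last inequality counts the points of $P\backslash GL_n$ modulo the $k$-th power of the maximal ideal. It remains to take any $K^v$ which fixes a non-zero vector of $(\pi'_f)^v$.
\end{proof}

\section{Hecke characters}

\subsection{Auxiliary fields}
\begin{lem}\label{lem:fields}
Let $\Sigma$ be a finite set of primes and let $a\geq 2$. There is a totally real cyclic field of degree $a$ over $\Q$, linearly disjoint from $E$, in which all primes of $\Sigma$ split completely. If $a$ is even, there is also a cyclic CM field with these properties.
\end{lem}
\begin{proof}
Take a prime $\ell\notin\Sigma$ which is unramified in $E$ and splits completely in $\Q(\mu_{2a},\sqrt[a]{p}:p\in\Sigma)$. A Dirichlet character $\alpha$ of order $a$ modulo $\ell$ is even and trivial on $\Sigma$. It cuts out the totally real field.

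Let $\ell'\neq\ell$ be a prime with $\ell'\equiv-1$ modulo $8\prod_{p\in\Sigma}p$, and let $\alpha'$ be the character of $\Q(\sqrt{-\ell'})$. For even $a$ the character $\alpha\alpha'$ is odd, has order $a$ and is trivial on $\Sigma$. It cuts out the CM field. Both fields are totally ramified at $\ell$, hence linearly disjoint from $E$.
\end{proof}

\subsection{A rigidity property}
For a Hecke character $\psi$ of a number field $L$ and an unramified place $x$, we write $\psi(x)$ for the value at a uniformizer.

\begin{prop}\label{prop:rigid}
Let $X_0$ be a finite set of unitary Hecke characters of $L$ such that the quotient of any two distinct ones has infinite order. Let $\varrho$ be a unitary cuspidal representation of $GL_a(\A_L)$. Suppose that, for $x$ in a set of places of Dirichlet density one, each Satake eigenvalue of $\varrho_x$ is a positive multiple of $\psi(x)$ for some $\psi\in X_0$. Then $a=1$ and $\varrho\in X_0$.
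\end{prop}
\begin{proof}
Let $\Psi$ be the group generated by $X_0$ and let $\Omega=\mathrm{Hom}(\Psi,S^1)$ be its compact dual. Almost every place $x$ defines a point of $\Omega$. By the \emph{mean} of a function $h$ on places we understand
$$\lim_{s\downarrow1}\ \Big(\log\frac1{s-1}\Big)^{-1}\sum_x h(x)q_x^{-s}.$$
The mean of a non-trivial $\psi\in\Psi$ is zero. So the mean of a continuous function on $\Omega$ is its integral for the Haar probability measure.

Let $A_x$ be the Satake parameter of $\varrho_x$. The partial Rankin--Selberg $L$-function of $\varrho\times\check\varrho$ converges for $s>1$ and has a simple pole at $s=1$ \cite{JS2}. Hence
\begin{equation}\label{eq:RS}
\sum_x\sum_{l\geq1}\frac{|\tr A_x^l|^2}{l\,q_x^{ls}}=\log\frac1{s-1}+O(1).
\end{equation}
By Cauchy--Schwarz and the convergence of \eqref{eq:RS} at $s=5/4$, the sum $\sum_x\sum_{l\geq2}|\tr A_x^l|/(l\,q_x^{l})$ is finite.

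Assume that $\varrho$ is not a character in $\Psi$. Then for each $\psi\in\Psi$ the partial $L$-function of $\varrho\otimes\psi$ is holomorphic and non-zero at $s=1$ \cite{JS1}. Taking logarithms, we see that $\psi(x)\tr A_x$ has mean zero. By Stone--Weierstrass, Cauchy--Schwarz and \eqref{eq:RS}, the function $h(x)\tr A_x$ has mean zero for every continuous $h$ on $\Omega$. For the same reason a set of places of density zero does not contribute to this mean.

Choose $h\geq 0$, $h\neq0$, supported where $\mathrm{Re}\,\psi\geq\frac12$ for all $\psi\in X_0$. Since $|\det A_x|=1$, some eigenvalue of $A_x$ has absolute value at least $1$. The hypothesis therefore gives $\mathrm{Re}\,(h(x)\tr A_x)\geq\frac12h(x)$ on a set of density one. This is a contradiction, because $h$ has positive mean.

Thus $\varrho\in\Psi$. The continuous function $\prod_{\psi\in X_0}|\varrho-\psi|$ on $\Omega$ has mean zero, so it vanishes. Hence $\Omega$ is the union of the kernels of the characters $\varrho\psi^{-1}$, $\psi\in X_0$. At most one of these characters has finite order, and the kernels of the others have measure zero. So one of them is trivial.
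\end{proof}

\section{Inner forms}

\begin{thm}\label{thm:inner}
In the inner case, assume $(*)$. Then $H(\A)$ has a cuspidal representation $\pi$ with infinitesimal character $\rho$ such that, for almost all $v$,
$$\pi_v=\chi_{1,v}[e]\times\dots\times\chi_{r,v}[e]$$
with unramified unitary characters $\chi_{i,v}$.
\end{thm}
\begin{proof}
Let $\Sigma$ be the set of primes below the finite places with $d_v>1$. Put $a_i=e(r+1-2i)/2$ for $1\leq i\leq r$. We first choose a CM field $M$ and a function $a:\mathrm{Hom}(M,\C)\to\frac12\Z$ with $a(\bar\sigma)=-a(\sigma)$.

If $r$ is even, let $M$ be the cyclic CM field of degree $r$ given by Lemma \ref{lem:fields}. Let $a$ be a bijection onto $\{a_1,\dots,a_r\}$ with the required symmetry.

Otherwise $F$ contains a CM field $F_1$, for which we fix a CM type $\Phi$. Let $M^+$ be the totally real field of degree $r$ given by the lemma, with embeddings $\sigma_1,\dots,\sigma_r$. Put $M=F_1M^+$, and let $a(\phi,\sigma_i)$ be $a_i$ for $\phi\in\Phi$ and $-a_i$ for $\phi\notin\Phi$.

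In both cases $FM/F$ is cyclic of degree $r$ and is completely split above $\Sigma$. Moreover, on the $r$ embeddings of $FM$ which extend a given embedding of $F$, the function $\sigma\mapsto a(\sigma|_M)$ takes each value $a_i$ once.

Consider the character $z\mapsto\prod_\sigma(\sigma z/|\sigma z|)^{2a(\sigma)}$ of $(M\otimes\R)^\times$, the product being taken over a CM type. It is trivial on the totally positive units of the maximal real subfield, which have finite index in $\mathcal O_M^\times$. So it is the archimedean component of a unitary Hecke character $\xi_0$ of $M$ \cite{Weil}. The conjugates of $\xi=\xi_0\circ N_{FM/M}$ under $\mathrm{Gal}(FM/F)$ have distinct archimedean components. Hence the automorphic induction $\tau$ of $\xi$ to $GL_r(\A)$ is cuspidal. At every place it is given by local induction of parameters \cite{AC,Hen}.

The infinitesimal character of $\tau$ is $\{a_1,\dots,a_r\}$, so $\Pi=\Speh(\tau,e)$ has infinitesimal character $\rho$. At a finite place with $d_v>1$, and at almost all places, $\tau_v$ is a product of unitary characters. At a real place it is a product of discrete series of $GL_2(\R)$. By Lemma \ref{lem:compat}, $\Pi$ is compatible everywhere. So $\Pi=JL(\pi)$ for a discrete representation $\pi$, which has infinitesimal character $\rho$ by the character identities.

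Suppose that $\pi$ is not cuspidal. By \cite{Lan} it is a constituent of $\sigma_1\times\dots\times\sigma_l$, with $l\geq2$ and $\sigma_i$ cuspidal on some $GL_{m_i}(D)$. Comparing cuspidal supports on $GL_n$, we find that $JL(\sigma_1)$ is a twist of $\Speh(\tau,k)$ with $0<k<e$. By Lemma \ref{lem:compat}(1), $d_v$ divides $k$ for every finite $v$. Thus $e\mid k$, a contradiction.
\end{proof}

\section{Outer forms}

Throughout this section we are in the outer case and assume $t\geq1$.

\subsection{A representation of $GL_n(\A_E)$}\label{sec:Pi}
Let $\Sigma$ be the set of primes below $T$ and below the finite places with $d_w>1$. Choose an imaginary quadratic field $M\not\subset E$ in which all primes of $\Sigma$ split. Put $L=EM$. Let $c\in\mathrm{Gal}(L/F)$ be the element which is non-trivial on both $E$ and $M$. We write $\eta$, with a subscript, for the character of a quadratic extension. Fix a unitary Hecke character $\lambda$ of $M$ with
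$$\lambda_\infty(z)=z/|z|\quad\textrm{and}\quad\lambda|_{\A_\Q^\times}=\eta_{M/\Q}.$$

By Chebotarev's theorem there are places $u,u'$ of $F$ with Frobenius $c$, lying above distinct primes $p,p'$ at which $L$ and $\lambda$ are unramified. These primes are inert in $M$. Choose a finite order Hecke character $\beta$ of $M$, trivial on $\A_\Q^\times$, whose restrictions to $\mathcal O_{M,p}^\times$ and $\mathcal O_{M,p'}^\times$ have order greater than $2t$. A suitable ring class character of conductor a high power of $pp'$ will do. For $1\leq i\leq t$ define
$$2a_i=n-(2i-1)e,\qquad \lambda_i=\lambda^{2a_i}\beta^i,\qquad \xi_i=\lambda_i\circ N_{L/M}.$$
The numbers $a_i$ are positive and distinct. Both $c$ and the generator of $\mathrm{Gal}(L/E)$ carry $\xi_i$ to $\xi_i^{-1}\neq\xi_i$. So the automorphic induction $\tau_i$ of $\xi_i$ to $GL_2(\A_E)$ is cuspidal and conjugate self-dual with respect to $E/F$. We put
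$$\Pi=\Speh(\tau_1,e)\times\dots\times\Speh(\tau_t,e)\times\triv[n_0],$$
omitting the last factor if $n_0=0$. The factors are pairwise non-isomorphic.

\begin{lem}\label{lem:localPi}
The representation $\Pi$ has infinitesimal character $\rho$. Moreover:
\begin{enumerate}
\item At a split place $v$, the representation $\Pi_w$ is compatible.
\item Let $v$ be a non-split real place, or let $v\in T\cup\{u,u'\}$. Then
$$\Pi_v=\xi_{1,v}[e]\times\xi_{1,v}^{-1}[e]\times\dots\times\xi_{t,v}[e]\times\xi_{t,v}^{-1}[e]\times\triv[n_0]$$
for unitary characters $\xi_{i,v}$ of $E_v^\times$.
\item For $v\in T$, the characters $\xi_{i,v}$ are non-trivial and invariant under $\mathrm{Gal}(E_v/F_v)$.
\item For $v\in\{u,u'\}$, the $2t+1$ characters $\triv,\xi_{i,v}^{\pm1}$ have distinct restrictions to the units, and $\xi_{i,v}|_{F_v^\times}=\eta_{E_v/F_v}^{n-e}$.
\end{enumerate}
\end{lem}
\begin{proof}
The intervals of length $e$ centred at the $\pm a_i$, together with the interval of length $n_0$ centred at $0$, partition $\{\frac{n-1}2,\dots,\frac{1-n}2\}$. This gives the infinitesimal character.

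A finite place with $d_w>1$ splits in $L$, and $d_w$ divides $e$ and $n_0$. At a real place with $d_w=2$ the $\tau_{i,w}$ are discrete series, and $n_0\equiv n$ is even. So (1) follows from Lemma \ref{lem:compat}. In (2) the place of $E$ above $v$ splits in $L$, so that $\tau_{i,v}=\xi_{i,v}\times\xi_{i,v}^{-1}$.

In (3) we have $\xi_{i,v}=\lambda_{i,\p}\circ N_{E_v/M_\p}$ for a prime $\p$ of $M$ which is split over $\Q$. The invariance is clear, since $M_\p\subset F_v$. Write a power of $\p$ as $(\alpha)$. By the product formula, $\lambda_{i,\p}(\alpha)$ is $(\alpha/|\alpha|)^{-2a_i}$ times a root of unity. As $\alpha/\bar\alpha$ is not a unit, $\lambda_{i,\p}$ has infinite order. The norms have finite index, so $\xi_{i,v}\neq\triv$.

For (4) take $v=u$, say. Then $E_u=F_u\otimes_{\Q_p}M_p$ and $\xi_{i,u}=\lambda_{i,p}\circ N_{E_u/M_p}$. The norm is surjective on units, and there $\lambda_{i,p}=\beta_p^i$. This gives the first assertion. The restriction to $F_u^\times$ is $(\eta_{M_p/\Q_p}\circ N_{F_u/\Q_p})^{2a_i}=\eta_{E_u/F_u}^{2a_i}$, and $2a_i\equiv n-e\pmod2$.
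\end{proof}

Let $v\in T$. Since $te\leq n/2-1$, the group $H(F_v)$ has a parabolic subgroup with Levi factor $GL_e(E_v)^t\times U_0$. Here $U_0$ is the non-quasi-split unitary group in $n_0$ variables. We let
\begin{equation}\label{eq:Iv}
I_v=\mathrm{Ind}^{H(F_v)}\big(\xi_{1,v}[e]\otimes\dots\otimes\xi_{t,v}[e]\otimes\triv_{U_0}\big)
\end{equation}
be the normalized induced representation. The existence of this parabolic subgroup is the reason for taking $n_0=2e$ when $r$ is even and $T\neq\emptyset$.

\subsection{Associated functions}\label{sec:assoc}
Let $H^*$ be the quasi-split inner form of $H$. It is the group of fixed points of an involution $\theta$ of $R_{E/F}GL_n$ which preserves the standard Borel subgroup. Put $\wt H=R_{E/F}GL_n\rtimes\theta$. The norm $\delta\mapsto\delta\theta(\delta)$ identifies the regular stable classes of $\wt H(F_v)$ with those of $H^*(F_v)$.

Test functions are smooth, compactly supported, and finite under a maximal compact subgroup. Test functions $f_v$ on $H(F_v)$ and $\wt f_v$ on $\wt H(F_v)$ are \emph{associated} if their stable orbital integrals agree on all regular stable classes. Here the stable orbital integral of $f_v$ is zero on the classes which do not come from $H(F_v)$. A function is \emph{cuspidal} if its regular non-elliptic orbital integrals vanish.

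For a $\theta$-stable irreducible or standard representation $\sigma$ of $GL_n(E\otimes_FF_v)$ we choose an intertwining operator $\sigma\to\sigma\circ\theta$ of square one. We write $\wt\Theta_\sigma$ for the resulting twisted character. The following local results will be used.

\begin{enumerate}
\item[(A)] If $v$ is finite or split, every $f_v$ is associated with some $\wt f_v$. If $v$ is finite and $H$ is quasi-split at $v$, every $\wt f_v$ is associated with some $f_v$. See \cite[\S3.3]{Lab2} and \cite[\S4]{Lab3} for the finite places. At the split archimedean places this is the transfer to $GL_n$, combined with the trace Paley--Wiener theorems \cite{CD,DM}.
\item[(B)] At an unramified place, a spherical function $\wt f_v$ is associated with its image under the base change homomorphism of Hecke algebras \cite{Clo2}.
\item[(C)] Let $v$ be a non-split real place, and let $\sigma$ be the tempered representation of $GL_n(\C)$ with infinitesimal character $\rho$. There are associated cuspidal functions with $\wt\Theta_\sigma(\wt f_v)\neq0$. They are multiples of the Euler--Poincar\'e and Lefschetz functions \cite{Lab1}, \cite[\S4]{Lab3}.
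\item[(D)] Let $v$ be finite and non-split. Let $\sigma=\chi_1\St_{k_1}\times\dots\times\chi_l\St_{k_l}$ be a product of twisted Steinberg representations, where the characters $\chi_i$ are distinct and $\chi_i|_{F_v^\times}=\eta_{E_v/F_v}^{n-k_i}$. Then $\sigma$ is the base change of a discrete series packet of $H^*(F_v)$ \cite{Moe1,Moe2}. In particular, on the regular elliptic set the function $\wt\Theta_\sigma$ is constant on stable classes and is not identically zero.
\end{enumerate}

\subsection{Local non-vanishing}
Facts (C) and (D) concern tempered representations. The next lemma allows us to apply them to $\Pi_v$.

\begin{lem}\label{lem:odd}
Let $v$ be $u$, $u'$ or a non-split real place. There are a representation $\sigma_0$ as in \emph{(D)}, respectively \emph{(C)}, and an odd integer $b$ such that
$$\wt\Theta_{\Pi_v}(\wt f_v)=b\,\wt\Theta_{\sigma_0}(\wt f_v)\quad\textrm{for all cuspidal }\wt f_v.$$
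\end{lem}
\begin{proof}
Let $\mathfrak S$ be the finite set of irreducible representations of $GL_n(E_v)$ with the same supercuspidal support as $\Pi_v$, respectively with infinitesimal character $\rho$. It contains exactly one tempered representation $\sigma_0$. This is clear for real $v$. For finite $v$ it follows from Lemma \ref{lem:localPi}(4). There $\sigma_0$ is obtained from $\Pi_v$ by replacing each $\chi[k]$ by $\chi\St_k$, and it is of the form required in (D).

For $\sigma\in\mathfrak S$ let $S(\sigma)$ be its standard module. Let $\mu(\sigma,\sigma')$ be the multiplicity of $\sigma'$ in $S(\sigma)$. The matrix $\mu$ is unitriangular and $\theta$-invariant. When a unitary character of $GL_k(E_v)$ is expanded in standard modules, the tempered one has coefficient $\pm1$. This is the usual formula relating the trivial and Steinberg representations, respectively Weyl's character formula. Taking products, we get $\mu^{-1}(\Pi_v,\sigma_0)=\pm1$.

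For $\theta$-fixed $\sigma$ we have
$$\wt\Theta_{S(\sigma)}=\sum_{\sigma'=\sigma'\circ\theta}\wt\mu(\sigma,\sigma')\,\wt\Theta_{\sigma'} .$$
Indeed, filter $S(\sigma)$ as a representation of $GL_n(E_v)\rtimes\langle\theta\rangle$. Each $\theta$-fixed constituent contributes its twisted character with a sign, and the other constituents contribute nothing. Hence $\wt\mu$ is triangular with diagonal entries $\pm1$, and $\wt\mu\equiv\mu\pmod 2$ on the fixed indices.

Now let $\sigma,\sigma'$ be fixed. In the sum $\sum_{\sigma''}\mu^{-1}(\sigma,\sigma'')\mu(\sigma'',\sigma')$ the non-fixed $\sigma''$ occur in pairs with equal terms. Therefore $\wt\mu^{-1}\equiv\mu^{-1}\pmod2$ on the fixed indices, and $b=\wt\mu^{-1}(\Pi_v,\sigma_0)$ is odd.

Finally, every $\theta$-fixed standard module other than $\sigma_0$ is induced from a $\theta$-stable representation of a proper $\theta$-stable parabolic subgroup. Its twisted character vanishes on cuspidal functions.
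\end{proof}

\begin{prop}\label{prop:local}
For every place $v$ there are associated functions $f_v,\wt f_v$ with $\wt\Theta_{\Pi_v}(\wt f_v)\neq0$. In addition:
\begin{enumerate}
\item For $v\in\{u,u'\}$ they can be chosen with support in the regular elliptic set, and with orbital integrals which are constant on stable classes.
\item For $v\in T$ there is $C_v\neq0$ such that $\wt\Theta_{\Pi_v}(\wt f_v)=C_v\tr I_v(f_v)$ for all associated functions.
\end{enumerate}
\end{prop}
\begin{proof}
Let $v\in\{u,u'\}$. By Lemma \ref{lem:odd} and (D) there is a regular elliptic stable class on which $\wt\Theta_{\Pi_v}$ takes a non-zero constant value. It takes the same value on all stable classes in a small compact open neighbourhood $\mathcal U$ of this class. Being elliptic, these classes come from $H(F_v)$. On the regular set, conjugation is a submersion. So there are functions on $H(F_v)$ and on $\wt H(F_v)$, supported above $\mathcal U$, all of whose orbital integrals above $\mathcal U$ are equal to $1$. After rescaling they are associated. The Weyl integration formula gives $\wt\Theta_{\Pi_v}(\wt f_v)\neq0$.

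Let $v\in T$. By Lemma \ref{lem:localPi}(3), $\xi_{i,v}^{-1}$ is the conjugate dual of $\xi_{i,v}$. So $\Pi_v$ is induced from the $\theta$-stable parabolic subgroup of type $(e,\dots,e,n_0,e,\dots,e)$. The inducing character is the composite of the norm with the character in \eqref{eq:Iv}. The constant terms of associated functions along these parabolic subgroups are again associated, by descent of orbital integrals. Now (2) follows from the formula for an induced character and the Weyl integration formula on the Levi factors. By (A) the function $f_v$ is arbitrary, so the trace can be made non-zero.

At a non-split real place apply Lemma \ref{lem:odd} and (C). At the remaining finite non-split places $H$ is quasi-split. There we take any $\wt f_v$ with non-zero twisted trace and apply (A).

Finally, let $v$ be split. For associated functions, $\wt\Theta_{\Pi_v}(\wt f_v)$ is a non-zero constant times the integral of $f_v$ against the character of $\Pi_w$, pulled back to $B_w^\times$. We conclude by Lemma \ref{lem:localPi}(1) and (A).
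\end{proof}

\subsection{The comparison of trace formulas}
Let $S$ be a finite set of places which contains $T$, $u$, $u'$ and the archimedean places. We assume that $L/F$, $H$ and the $\xi_i$ are unramified outside $S$. Let $\mathcal P$ be the set of discrete automorphic representations $\pi$ of $H(\A)$ with infinitesimal character $\rho$ such that, for all $v\notin S$, the component $\pi_v$ is unramified with base change $\Pi_v$.

\begin{prop}\label{prop:descent}
The set $\mathcal P$ is not empty. If $v_0\in T$, there is $\pi\in\mathcal P$ such that $\pi_{v_0}$ is a constituent of $I_{v_0}$.
\end{prop}
\begin{proof}
Let $f=\otimes f_v$ and $\wt f=\otimes\wt f_v$ be associated at all places. We take them to be as in (B) outside $S$, and as in Proposition \ref{prop:local}(1) at $u$ and $u'$.

\emph{The geometric sides.} Both functions are cuspidal at two places. So the simple form of the invariant trace formula \cite[Thm.\ 7.1]{Art} applies; see \cite{KR,DM} for its validity on $\wt H$. In view of the supports at $u$, it says that the discrete part of each trace formula equals the sum of its regular elliptic terms.

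These sums are pre-stabilized in \cite[\S9]{Kot} and in \cite[\S6]{KS}, \cite[\S4]{Lab2}. Up to a positive constant, each of them takes the form
$$\sum_\gamma\sum_\kappa O^\kappa_\gamma .$$
Here $\gamma$ runs through the regular elliptic stable classes of $H^*(F)$. Let $Z$ be the centralizer of $\gamma$ and let $\Gamma$ be the absolute Galois group of $F$. Then $\kappa$ runs through $\widehat Z^\Gamma/\{\pm1\}$ for $H$, and through $\widehat Z^\Gamma$ for $\wt H$. The term $O_\gamma^\kappa$ is a product of local $\kappa$-orbital integrals.

Only those $\gamma$ contribute which are elliptic at $u$. For them $\widehat Z^{\Gamma_u}$ is finite, where $\Gamma_u$ is a decomposition group. By Tate--Nakayama duality, the conjugacy classes within the stable class at $u$ form a torsor under the dual of $\widehat Z^{\Gamma_u}/\{\pm1\}$ for $H$, and under the dual of $\widehat Z^{\Gamma_u}$ for $\wt H$. As $\widehat Z^\Gamma\subset\widehat Z^{\Gamma_u}$, each $\kappa\neq1$ defines a non-trivial character at $u$. Our orbital integrals at $u$ are constant on stable classes, so $O^\kappa_\gamma=0$ for $\kappa\neq1$.

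The terms with $\kappa=1$ agree, because the functions are associated. Hence the two discrete parts agree up to a positive constant which does not depend on the functions.

\emph{The spectral sides.} Association is compatible with archimedean multipliers. So the identity holds separately for each infinitesimal character, by the argument of \cite[Ch.\ 2, \S15]{AC}. We keep the part which belongs to $\rho$. For fixed components in $S$ it is a finite sum. By (B) and the linear independence of the characters of the spherical Hecke algebra, we may further keep only the terms which correspond to $\Pi_v$ for all $v\notin S$.

On the side of $H$, a term attached to a proper Levi subgroup involves a representation of that subgroup which is fixed by a non-trivial relative Weyl element. Its infinitesimal character is singular. So only the representations in $\mathcal P$ remain.

On the side of $\wt H$, the terms are twisted traces on products of discrete representations of general linear groups. By section \ref{sec:speh}, only the factors of $\Pi$, in some order, can occur. These factors are pairwise distinct and conjugate self-dual. Hence for each ordering exactly one twisted Weyl element fixes the inducing representation. It acts by $-1$ on the split centre of the Levi subgroup, so it is regular. The different orderings are conjugate and give equal terms. In each term the intertwining operator is unitary and $\Pi$ is irreducible. The total is therefore a non-zero multiple of the twisted character of $\Pi$.

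We have obtained a constant $C\neq0$ such that
\begin{equation}\label{eq:final}
\sum_{\pi\in\mathcal P}m(\pi)\prod_{v\in S}\tr\pi_v(f_v)=C\prod_{v\in S}\wt\Theta_{\Pi_v}(\wt f_v).
\end{equation}
By Proposition \ref{prop:local} the right hand side can be made non-zero, so $\mathcal P\neq\emptyset$.

Now let $v_0\in T$ and keep the functions at the other places fixed. Let $f_{v_0}$ run through the Hecke algebra of a compact open subgroup which has a non-zero fixed vector in $I_{v_0}$. Then the left hand side of \eqref{eq:final} is a finite linear combination of the $\tr\pi_{v_0}(f_{v_0})$. The right hand side is a non-zero multiple of $\tr I_{v_0}(f_{v_0})$. Linear independence of characters gives the second assertion.
\end{proof}

\subsection{Cuspidality}

\begin{thm}\label{thm:outer}
In the outer case, assume $(*)$. Then $H(\A)$ has a cuspidal representation with infinitesimal character $\rho$ whose base change is $\Pi_v$ for almost all $v$.
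\end{thm}
\begin{proof}
Take $\pi\in\mathcal P$. If $T\neq\emptyset$, fix $v_0\in T$ and take $\pi$ with $\pi_{v_0}$ a constituent of $I_{v_0}$. Suppose that $\pi$ is not cuspidal. By \cite{Lan}, it is a constituent of a representation induced from a cuspidal representation of a proper Levi subgroup. This subgroup has a factor $GL_{m_1}(D)$ with $m_1\geq1$. Let $\sigma_1$ be the cuspidal representation on that factor, and write
$$JL(\sigma_1)=\Speh(\varrho,k)\,|\cdot|^{y_0},$$
with $\varrho$ unitary cuspidal and $y_0\in\R$. At a split place $v\notin S$, with places $w,\bar w$ above it, we have $\pi_v=\Pi_w$. Consequently:
\begin{itemize}
\item[$(\dagger)$] As a multiset, the Satake parameter of $\Pi_w$ contains the disjoint union of the Satake parameters of $\sigma_{1,w}$ and of the contragredient of $\sigma_{1,\bar w}$.
\end{itemize}

\emph{Step 1: the representation $\varrho$.} Put $X_0=\{\triv,\xi_1^{\pm1},\dots,\xi_t^{\pm1}\}$. The quotient of two distinct members of $X_0$ has infinite order, as one sees at an archimedean place. The base change $\varrho_L$ of $\varrho$ to $L$ is a sum of one or two unitary cuspidal representations \cite{AC}. The places of $L$ of degree one over $F$ have density one. At almost all of them, $(\dagger)$ gives the hypothesis of Proposition \ref{prop:rigid} for each summand. Hence $\varrho_L$ is a sum of characters in $X_0$.

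Every finite place $w$ with $d_w>1$ splits in $L$. So $\varrho_w$ is a product of unitary characters at these places. As $\Speh(\varrho,k)$ is compatible, Lemma \ref{lem:compat}(1) shows that
$$e\mid k.$$

\emph{Step 2: the exponents.} Let
$$Y=\{y_0+\tfrac{k-1}2,\ y_0+\tfrac{k-3}2,\ \dots,\ y_0-\tfrac{k-1}2\}.$$
Choose a place $x$ of $L$ of degree one over $F$, not above $S$, at which the values $\psi(x)$, $\psi\in X_0$, are distinct. Such places have positive density, by the equidistribution noted in the proof of Proposition \ref{prop:rigid}.

Each $\psi\in X_0$ satisfies $\psi(cx)^{-1}=\psi(x)$. So a summand $\psi$ of $\varrho_L$ contributes to the union in $(\dagger)$ the $2k$ eigenvalues $\psi(x)q_x^{\pm y}$, $y\in Y$. On the other hand, the Satake eigenvalues of $\Pi$ with argument $\psi(x)$ are distinct. There are $e$ of them if $\psi\neq\triv$, and $n_0$ of them if $\psi=\triv$.

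Since $2k\geq2e$, this is impossible unless $n_0=2e$. The theorem is thus proved if $r$ is odd or $T=\emptyset$. In the remaining case it forces
$$\varrho_L=\triv,\qquad k=e,\qquad Y=\pm\{\tfrac12,\tfrac32,\dots,e-\tfrac12\}.$$

\emph{Step 3: the place $v_0$.} Now $\varrho$ is $\triv$ or $\eta_{L/E}$. Both characters are trivial on $E_{v_0}^\times$, since the place above $v_0$ splits in $L$. So $\sigma_{1,v_0}=|\det|^{\pm e/2}$ on $GL_e(E_{v_0})$. It follows that the supercuspidal support of $\pi_{v_0}$ has a factor $GL_1(E_{v_0})$ which carries the character $|\cdot|^{\pm1/2}$.

But $\pi_{v_0}$ is a constituent of $I_{v_0}$, and $U_0$ has Witt index $e-1$. So its supercuspidal support lives on the product of $GL_1(E_{v_0})^{n/2-1}$ with an anisotropic unitary group in two variables. Up to conjugate duality, the characters on the factors $GL_1$ are
$$\xi_{i,v_0}|\cdot|^y\quad\big(y=\tfrac{e-1}2,\dots,\tfrac{1-e}2\big)\qquad\textrm{and}\qquad|\cdot|^y\quad\big(y=\tfrac32,\tfrac52,\dots,e-\tfrac12\big).$$
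The $\xi_{i,v_0}$ are unitary and non-trivial by Lemma \ref{lem:localPi}(3). So $|\cdot|^{\pm1/2}$ does not occur. This contradiction shows that $\pi$ is cuspidal.
\end{proof}

\section{Cuspidal cohomology}

We can now put the two cases together.

\begin{thm}\label{thm:main}
Let $F$ be any number field and let $G$ be a simply connected, absolutely almost simple $F$-group of type $A_{n-1}$ which satisfies $(*)$. Put
$$N=\tfrac12(n^2-re^2)\ \textrm{ in the inner case,}\qquad N=\tfrac12(n^2-2te^2-n_0^2)\ \textrm{ in the outer case.}$$
Then for almost every split place $v$ there are a compact open subgroup $K^v\subset G(\A_f^v)$ and a constant $C>0$ such that, for all large $k$,
$$\dim H^*_{cusp}(G,\C)^{K^vK_v(k)}\ \geq\ C\,q_v^{kN}\ \geq\ C\,[SL_n(\mathcal O_v):K_v(k)]^{1/4}.$$
\end{thm}
\begin{proof}
Let $\pi$ be the representation given by Theorem \ref{thm:inner} or Theorem \ref{thm:outer}. At almost every split place, $\pi_v$ is induced from an unramified character of a parabolic subgroup of type $(e,\dots,e)$, respectively $(e,\dots,e,n_0)$. The corresponding flag variety has dimension $N$. So the first inequality is Proposition \ref{prop:restrict}.

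If all blocks have size $e$, then $N=\frac{n^2}2(1-\frac1r)$ with $r\geq2$. If $n_0=2e$, then $N=\frac{n^2}{2}(1-\frac{r+2}{r^2})$ with $r\geq4$. In both cases $N\geq n^2/4$. The index of $K_v(k)$ is at most $q_v^{k(n^2-1)}$, which gives the second inequality.
\end{proof}

\begin{cor}\label{cor:main}
Let $G$ be a simply connected, absolutely almost simple group of type $A$ over a number field $F$. If $G=SL_m(D)$ with $m\geq3$ odd, assume that $F$ contains a CM field. Then
$$H^*_{cusp}(G,\C)\neq0 .$$
If $G$ is isotropic, this space is infinite-dimensional.
\end{cor}
\begin{proof}
For isotropic $G$, combine Lemma \ref{lem:isotropic} and Theorem \ref{thm:main}. For anisotropic $G$ the constant functions are cusp forms.
\end{proof}

\begin{rem}
Condition $(*)$ holds for the special unitary group of every hermitian form in at least three variables over a division algebra with an involution of the second kind, whether the form is isotropic or not. For anisotropic forms Theorem \ref{thm:main} is a lower bound for the total Betti numbers of compact congruence quotients.
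\end{rem}

\begin{rem}
If $e\geq2$, or if $n_0\geq2$ in the outer case, the cuspidal representation we have constructed is non-tempered at almost every place. In the inner case it is then nearly equivalent to a residual representation of $GL_n(\A)$, so it is a CAP representation in the sense of \cite{Gro}.
\end{rem}

\begin{rem}\label{rem:open}
We do not know whether Corollary \ref{cor:main} holds for $SL_m(D)$ with $m$ odd over every number field. The construction of Theorem \ref{thm:inner} would require an extension of odd degree $r$ of $F$ with a regular algebraic Hecke character. If $F$ has a real place, then so does such an extension. All its algebraic Hecke characters are then powers of the norm up to characters of finite order, and none of them is regular. A new source of cohomological cusp forms is needed in this case. For split $SL_m$ over totally real fields and certain solvable extensions of them, non-vanishing is known by \cite{BLS}.
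\end{rem}

\end{document}
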